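\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Optimum Linear Coset Codes for the Erasure Wiretap Channel and a Proof of the Harrison--Bloch Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear coset coding is studied, at finite block length, for a wiretap channel whose main channel is noiseless and whose wiretapper observes the codeword through a $q$--ary erasure channel. Harrison and Bloch conjectured that Hamming codes and simplex codes have the largest equivocation among all linear codes of their size, at every erasure probability. We prove this conjecture and show that the maximizers are unique. The result follows from a converse bound that holds for every length, dimension and field: the rank of a random set of columns of any matrix is stochastically dominated by an explicit birth process. We characterize the codes that meet the bound. They also include the first--order Reed--Muller codes, the extended Hamming codes, the ovoid codes and the ternary Golay codes. For arbitrary parameters, the bound gives the best equivocation of a linear code of length $n$ to within $O((\log n)^2/n)$ symbols per block.\\

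\noindent
{\bf Index Terms:} wiretap channel, coset coding, equivocation, erasure channel, finite block length, Lorentzian polynomials.
\end{abstract}

\section{Introduction}

The coding method that Wyner \cite{Wyner} introduced for the wiretap channel assigns a whole sub--code to each message, and transmits a randomly selected member of it. When the main channel is noiseless, the sub--codes may be taken to be the cosets of a linear code, called the {\it base code}, so that the message is the syndrome of the transmitted word. Ozarow and Wyner \cite{OW} observed that if the wiretapper sees a subset of the transmitted symbols, then the remaining uncertainty about the message is the rank of a submatrix of the parity--check matrix. For an erasure wiretap channel, designing the best coset code therefore amounts to finding a matrix whose random column submatrices have the largest expected rank.

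Much is known about this model. Wei \cite{Wei} described the performance against the worst set of tapped positions in terms of generalized Hamming weights. Thangaraj {\it et al.}\ \cite{TDCMM} showed that the duals of capacity--achieving erasure codes achieve the secrecy capacity, and Yang, Schaefer and Poor \cite{YSP} derived non--asymptotic bounds for general wiretap codes. These works do not identify the best code of a given size. That question was taken up by Harrison and Bloch \cite{HB}. They noted that maximum distance separable (MDS) codes are optimal when they exist, and they showed that simplex codes and Hamming codes outperform their competitors with a single repeated column. They conjectured that these two families are optimal among all linear base codes, whatever the erasure probability. Hunn and Harrison \cite{HH} later extended the equivocation to real column multiplicities. In that setting they proved {\it local} optimality results for certain constructions, among them the codes obtained by excluding a subspace from the columns of the simplex code. They obtained global optimality for a different criterion, the $\chi^2$ divergence. This criterion depends on the weight distribution alone, like the energies studied by Cohn and Zhao \cite{CZ}, whereas the equivocation depends on the ranks of all sets of columns.

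In this paper, we prove the conjecture of \cite{HB} over every finite field. We obtain it as the simplest equality case of a converse bound that applies to all linear codes. We also determine all the equality cases, which yields further optimum codes, and we show that the bound is nearly attained at every length and dimension.

The main outside tool is the log--concavity theorem of Br\"and\'en and Huh \cite{BH} for the multivariate Tutte polynomial. Two other results are close to our argument. Dughmi, Roughgarden and Yan \cite{DRY} proved that the expected rank in a matroid is concave in $x$ when each element $a$ is kept with probability $1-e^{-x_a}$. We use the same parametrization, and their result could replace Lemma 1 below if only the mean rank for the simplex code were wanted. Chan and Pak \cite{CP} refined the log--concavity of the numbers of independent sets for matroids represented over a finite field, and our Lemma 2 is an inequality of a similar kind.

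The paper is organized in four further sections. Section 2 describes the model, states the main result and discusses it. Section 3 applies the result to specific codes and to other secrecy criteria. Sections 4 and 5 contain the proofs of the converse part and the direct part, respectively.

\section{Problem Formulation and Main Result}

We use the following notation. The field with $q$ elements is $\F$. Entropies and $\log$ are to the base $q$, and $\ln$ is the natural logarithm. For a matrix $M$ and a set $\calJ$ of column indices, $M_\calJ$ is the submatrix formed by these columns. Columns are always counted with multiplicity. For $0<p<1$, we denote by $\rho(M,p)$ the random variable $\rank M_\calJ$, where each index belongs to $\calJ$ independently with probability $p$. A {\it point} of a vector space is a one--dimensional subspace. Finally, $\bE\{Y;\Omega\}$ is the expectation of $Y$ times the indicator of the event $\Omega$, and $[a]_+=\max\{a,0\}$.

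An $(n,k)$ {\it coset code}, $1\le k\le n-1$, is specified by a $k\times n$ parity--check matrix $A$ of rank $k$ over $\F$. Its base code is the null space of $A$, and $G$ will denote an $(n-k)\times n$ generator matrix of the base code. The message $S$ is uniform on $\F^k$, and the transmitted word $X^n$ is uniform on $\{x:~Ax=S\}$. The legitimate receiver observes $X^n$ and computes $S=AX^n$. The wiretapper observes $Z^n$, in which each symbol of $X^n$ is erased independently with probability $\epsilon\in(0,1)$. The figure of merit is the equivocation,
$$\Delta=H(S|Z^n).$$

Let $\calE$ be the set of erased positions and $\calJ$ its complement. Since $X^n$ is uniform on $\F^n$, the message given $Z^n$ is uniform on a translate of the column space of $A_\calE$. The number of message symbols that leak is therefore
\begin{equation}
\label{leak}
L=k-\rank A_\calE=|\calJ|-\rank G_\calJ .
\end{equation}
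The two expressions agree because each is the dimension of the set of words in the row space of $A$ that vanish on $\calE$. Consequently,
\begin{equation}
\label{equiv}
\Delta=\bE\rho(A,\epsilon)=k-n(1-\epsilon)+\bE\rho(G,1-\epsilon).
\end{equation}
Both $A$ and $G$ will be special cases of a generic $d\times n$ matrix $M$.

For integers $0\le\ell<d\le n$, define
\begin{equation}
\label{rates}
c_j=\begin{cases}
n-j, & 0\le j\le \ell,\\[1mm]
(n-\ell)\,\dfrac{q^d-q^j}{q^d-q^\ell}, & \ell\le j\le d.
\end{cases}
\end{equation}
Consider the continuous--time birth process on $\{0,1,\ldots,d\}$ that starts at $0$ and moves from $j$ to $j+1$ at rate $c_j$. We denote its state at time $t=-\ln(1-p)$ by $B_{n,d,\ell}(p)$.

A $d\times n$ matrix over $\F$ will be called {\it $\ell$--balanced} if it meets two requirements:
\begin{itemize}
\item[1.] Every $\ell+1$ of its columns are linearly independent.
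\item[2.] For every choice of $\ell$ columns, all the $(\ell+1)$--dimensional subspaces of $\F^d$ that contain them contain the same number of columns.
\end{itemize}
It is called {\it balanced} if it is $\ell$--balanced for some $\ell$. We also set
$$\eta_n=\frac{2(\log n+4)^2}{n}+q^{-n/4}.$$

\begin{theorem}
Let $0\le\ell<d\le n$ and $0<p<1$.
\begin{itemize}
\item[(a)] (Converse part.) Every $d\times n$ matrix $M$ over $\F$ satisfies
\begin{equation}
\label{dom}
\Pr\{\rho(M,p)\ge r\}\le\Pr\{B_{n,d,\ell}(p)\ge r\},\qquad r=1,\ldots,d.
\end{equation}
If $\bE\rho(M,p)=\bE B_{n,d,\ell}(p)$, then $M$ is $\ell$--balanced.
\item[(b)] (Direct part.) If $M$ is $\ell$--balanced, then (\ref{dom}) holds with equality for every $r$. Moreover, if $d\le n/2$ and $\ell=[d-\lceil\log n\rceil]_+$, then some $d\times n$ matrix $M$ of rank $d$ satisfies
$$\bE\rho(M,p)\ge \bE B_{n,d,\ell}(p)-\eta_n.$$
\end{itemize}
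\end{theorem}

To express this in terms of equivocation, define
$$\Delta^*(n,k,\epsilon)=\min\left\{\min_{0\le\ell<k}\bE B_{n,k,\ell}(\epsilon),~~
k-n(1-\epsilon)+\min_{0\le\ell<n-k}\bE B_{n,n-k,\ell}(1-\epsilon)\right\}.$$
At least one of $k$ and $n-k$ does not exceed $n/2$, so Theorem 1 and (\ref{equiv}) give the following.

\begin{corollary}
The largest equivocation of an $(n,k)$ coset code lies between $\Delta^*(n,k,\epsilon)-\eta_n$ and $\Delta^*(n,k,\epsilon)$. A code attains $\Delta^*(n,k,\epsilon)$ if and only if $A$ or $G$ is balanced, and such a code is optimal simultaneously for all $\epsilon$.
\end{corollary}

\noindent
{\bf Discussion:}
The rates (\ref{rates}) have a simple meaning. Suppose that the columns are revealed at independent exponential times. The rank then grows at a rate equal to the number of columns outside the current span. A span of dimension $j$ contains at least $j$ columns, which explains the first line of (\ref{rates}). If this line is used throughout, that is, if $\ell=d-1$, then $B_{n,d,\ell}(p)$ is a binomial variable truncated at $d$, and we recover the familiar MDS bound. That bound does not depend on the field. The second line of (\ref{rates}) is the rate that would result if, after $\ell$ steps, the remaining columns were spread evenly over the finitely many points of the quotient space. For an uneven matrix, some spans have more columns outside them than this. The content of the converse part is that such spans are never likely enough to be of any benefit.

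The gap $\eta_n$ refers to the total equivocation of the block. In terms of the equivocation per channel use, the gap is $O((\log n)^2/n^2)$, uniformly in $k$, $\epsilon$ and $q$.

The converse also covers linear encoders that do not use the entire space $\F^n$. Suppose that $X^n$ is a linear function of $S$ and of uniform random symbols, and that it determines $S$. Adding to $X^n$ an independent uniform vector from a complement of the image of the encoder produces a coset code. The equivocation cannot decrease, because the wiretapper could have made this addition on its own.

Two limitations should be stated. First, all optimality claims are within the class of linear codes, as in the conjecture of \cite{HB}. Second, among the codes of \cite{HH} that exclude a $u$--dimensional subspace of $\F^d$, we establish global optimality for $u=0$, $u=1$ and $u=d-1$. The intermediate values of $u$ are not settled here.

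\section{Optimum Codes and Other Secrecy Criteria}

Each balanced $d\times n$ matrix with $d<n$ gives two optimum coset codes. It can serve as $A$, with a message of $d$ symbols, or as $G$, with a message of $n-d$ symbols. We list the main examples and then turn to criteria other than the equivocation.

\vspace{0.3cm}

\noindent
{\bf 1. Hamming codes and simplex codes:}
Let $d\ge2$ and $n=(q^d-1)/(q-1)$, and let $M$ have one nonzero column from each point of $\F^d$. This matrix is $0$--balanced. The base code is the Hamming code when $A=M$, and it is the simplex code when $G=M$. By Corollary 1, both are optimal for every $\epsilon$, which proves the conjecture of Harrison and Bloch.

If another code of the same size has the same equivocation at even one value of $\epsilon$, then by Theorem 1(a) its matrix is $0$--balanced. It therefore has exactly one column in each point, and so it equals $M$ up to the order and the scaling of the columns. The same conclusions hold when every column of $M$ is repeated the same number of times.

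For example, let $q=2$, $n=7$, $k=3$ and $\epsilon=1/2$. With $\ell=0$, the rates are $7$, $6$ and $4$, and the birth process is in the states $0,1,2,3$ with probabilities $1/128$, $7/128$, $28/128$ and $92/128$. The optimum equivocation is thus $339/128$ bits, whereas the MDS bound is $346/128$.

\vspace{0.3cm}

\noindent
{\bf 2. First--order Reed--Muller codes and their duals:}
Let the columns of $M$ be the $q^{d-1}$ vectors whose first coordinate is $1$, where $d\ge2$. Any two of them are independent, and every two--dimensional subspace that contains one of them contains exactly $q$ of them. Hence $M$ is $1$--balanced. The first--order Reed--Muller codes over $\F$ and their duals are therefore optimum base codes. For $q=2$, the duals are the extended Hamming codes.

\vspace{0.3cm}

\noindent
{\bf 3. Ovoid codes and ternary Golay codes:}
An elliptic quadric consists of $q^2+1$ points of $\F^4$. Any three of them are independent, and every hyperplane contains either $1$ or $q+1$ of them. The corresponding $4\times(q^2+1)$ matrix is thus $2$--balanced.

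Next, let $M$ generate the self--dual $[12,6,6]$ ternary Golay code. Since the dual distance is $6$, any five columns are independent. Since the minimum distance is $6$, a hyperplane contains at most six columns. Any four columns lie in exactly four hyperplanes, and these partition the other eight columns, so each hyperplane receives exactly two. Hence $M$ is $4$--balanced. Reducing the other columns modulo one column gives a $3$--balanced $5\times11$ matrix, which is a parity--check matrix of the perfect ternary Golay code. All these codes, and their duals, are optimum base codes.

\vspace{0.3cm}

\noindent
{\bf 4. Other criteria:}
If $A$ is balanced, then (\ref{leak}) and Theorem 1 show that the leakage $L$ is stochastically smallest among all $(n,k)$ coset codes. If $G$ is balanced, we use the second expression in (\ref{leak}), which gives, for every $z>0$,
$$\bE z^{L}=[\epsilon+(1-\epsilon)z]^n\cdot\bE z^{-\rho(G,p')},\qquad
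p'=\frac{(1-\epsilon)z}{\epsilon+(1-\epsilon)z},$$
and we apply Theorem 1 at $p'$. In both cases, the code minimizes $\bE z^L$ for every $z>1$ and maximizes it for every $0<z<1$.

The total variation distance between $P_{SZ^n}$ and $P_S\times P_{Z^n}$ equals $1-\bE q^{-L}$, and the $\chi^2$ divergence equals $\bE q^{L}-1$. The codes listed above are therefore optimal under these two criteria as well.

\section{Proof of the Converse Part of Theorem 1}

We rely on the following result of Br\"and\'en and Huh \cite[Theorems 4.10 and 2.30]{BH}. For every matroid on a finite set $E$, with rank function $\mathrm{rk}$, and for every $0<\theta\le1$, the polynomial
\begin{equation}
\label{tutte}
\sum_{J\subseteq E}\theta^{-\mathrm{rk}(J)}\,w_0^{|E|-|J|}\prod_{e\in J}w_e
\end{equation}
is Lorentzian, and hence log--concave on the positive orthant.

Let $\calP$ be the set of points of $\F^d$, and let $N=|\calP|=(q^d-1)/(q-1)$. Given $x\in[0,\infty)^\calP$, select each point $a$ independently with probability $1-e^{-x_a}$, and let $W=W(x)$ be the span of the selected points. We write $|x|=\sum_ax_a$ and
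$$F_r(x)=\Pr\{\dim W(x)\ge r\}.$$

\begin{lemma}
For $1\le r\le d$, the function $F_r$ is log--concave on $[0,\infty)^\calP$.
\end{lemma}

\noindent
{\it Proof.}
Let $E$ consist of $T$ copies of each point, and let $\mathrm{rk}(J)$ be the minimum of $r$ and the dimension of the span of $J$. This is the rank function of a matroid. In (\ref{tutte}), set $w_0=1$, and set $w_e=x_a/T$ for every copy $e$ of the point $a$. Multiplying by $\theta^r$ and letting $\theta\to0$, we are left with
$$\sum_{J}\prod_{a\in J}\left[\left(1+\frac{x_a}{T}\right)^T-1\right],$$
where the sum is now over the sets $J\subseteq\calP$ whose span has dimension at least $r$. As $T\to\infty$, this tends to
$$\sum_J\prod_{a\in J}(e^{x_a}-1)=e^{|x|}F_r(x).$$
Log--concavity is preserved by affine substitutions, by pointwise limits and by multiplication by $e^{-|x|}$. It extends to the boundary of the orthant by continuity. \hfill$\Box$

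\begin{lemma}
For every $x\in[0,\infty)^\calP$ and $0\le j<d$,
\begin{equation}
\label{outside}
\bE\Big\{\sum_{a\not\subseteq W}x_a;~\dim W=j\Big\}\le |x|\cdot\frac{q^d-q^j}{q^d-1}\cdot\Pr\{\dim W=j\}.
\end{equation}
For $j=1$, equality holds only if all the components of $x$ are equal.
\end{lemma}

\noindent
{\it Proof.}
Both sides are continuous in $x$, so in proving (\ref{outside}) we may assume that all $x_a>0$. Let $F=F_{j+1}$, which is then positive. Conditioning on whether $a$ is selected, we see that $\partial F/\partial x_a$ is $e^{-x_a}$ times the probability that the other selected points span a $j$--dimensional subspace that does not contain $a$. Since $e^{-x_a}$ is the probability that $a$ is not selected,
\begin{equation}
\label{partial}
\frac{\partial F}{\partial x_a}=\Pr\{\dim W=j,~a\not\subseteq W\}.
\end{equation}

The function $F$ is invariant under the group $GL_d(\F)$, which permutes $\calP$ transitively. The average of the images of $x$ under this group is the constant vector $\bar{x}$ with components $|x|/N$. Lemma 1 therefore gives $F(\bar{x})\ge F(x)$. The tangent inequality for the concave function $\ln F$ then gives
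$$\sum_a(\bar{x}_a-x_a)\frac{\partial F}{\partial x_a}(x)\ge F(x)\,[\ln F(\bar{x})-\ln F(x)]\ge0.$$
Equivalently,
$$\sum_ax_a\frac{\partial F}{\partial x_a}\le\frac{|x|}{N}\sum_a\frac{\partial F}{\partial x_a}.$$
Exactly $(q^d-q^j)/(q-1)$ points lie outside any $j$--dimensional subspace, so by (\ref{partial}) this is (\ref{outside}).

For $j=1$ and any $x\in[0,\infty)^\calP$, we have $\Pr\{W=a\}=e^{-|x|}(e^{x_a}-1)$. The right--hand side of (\ref{outside}) minus the left--hand side is thus
$$e^{-|x|}\sum_a\left(x_a-\frac{|x|}{N}\right)(e^{x_a}-1)=\frac{e^{-|x|}}{2N}\sum_{a,b}(x_a-x_b)(e^{x_a}-e^{x_b}),$$
which is positive unless $x$ is constant. \hfill$\Box$

\vspace{0.3cm}

Now let a $d\times n$ matrix $M$ be given. Attach to its columns independent Poisson clocks of unit rate. Let $W_t$ be the span of the columns whose clocks have rung by time $t$, and let $R_t=\dim W_t$. At $t=-\ln(1-p)$, the variable $R_t$ has the distribution of $\rho(M,p)$. For a subspace $V$, let $\nu(V)$ be the number of columns outside $V$. The process $\{W_t\}$ is a finite Markov chain whose dimension increases by one at rate $\nu(W_t)$. Hence $u_j(t)=\Pr\{R_t\ge j\}$ satisfies
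\begin{equation}
\label{forward}
u_{j+1}'(t)=\bE\{\nu(W_t);~R_t=j\}.
\end{equation}
The main step is to show that for $t>0$ and $0\le j<d$,
\begin{equation}
\label{slack}
\gamma_j(t):=c_j\Pr\{R_t=j\}-\bE\{\nu(W_t);~R_t=j\}\ge0.
\end{equation}

For $j\le\ell$, this is immediate. A $j$--dimensional subspace that is spanned by columns contains at least $j$ of them, so $\nu(W_t)\le n-j=c_j$ whenever $R_t=j$.

For $j>\ell$, let $\tau$ be the first time at which the rank equals $\ell$, and let $V=W_\tau$. The event $R_t=j$ implies $\tau<t$, so we condition on $(\tau,V)$ with $\tau<t$. For a point $a$ of the quotient space $\F^d/V$, let $m_a$ be the number of columns whose image spans $a$. Then
$$\sum_am_a=\nu(V)\le n-\ell,\qquad \nu(W_t)=\sum_{a\not\subseteq W_t/V}m_a.$$
By the strong Markov property, the points $a$ are hit during $(\tau,t]$ independently, with probabilities $1-e^{-(t-\tau)m_a}$. Thus $W_t/V$ is distributed as $W(x)$ in a space of dimension $d-\ell$, with $x_a=(t-\tau)m_a$. We apply Lemma 2, with $d-\ell$ and $j-\ell$ in place of $d$ and $j$, and divide by $t-\tau$:
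\begin{eqnarray}
\label{cond}
\bE\{\nu(W_t);~R_t=j\,|\,\tau,V\}
&\le&\nu(V)\cdot\frac{q^{d-\ell}-q^{j-\ell}}{q^{d-\ell}-1}\cdot\Pr\{R_t=j\,|\,\tau,V\}\nonumber\\
&\le&c_j\Pr\{R_t=j\,|\,\tau,V\}.
\end{eqnarray}
Averaging over $(\tau,V)$ proves (\ref{slack}).

Next, let $v_j(t)$ be the probability that the birth process is in a state at least $j$ at time $t$. Then $v_{j+1}'=c_j(v_j-v_{j+1})$, whereas (\ref{forward}) and (\ref{slack}) give $u_{j+1}'=c_j(u_j-u_{j+1})-\gamma_j$. The differences $\delta_j=v_j-u_j$ vanish at $t=0$, and $\delta_0$ vanishes identically. Solving the linear equation for $\delta_{j+1}$, we get
\begin{equation}
\label{duhamel}
\delta_{j+1}(t)=\int_0^te^{-c_j(t-s)}\,[c_j\delta_j(s)+\gamma_j(s)]\,\mathrm{d}s .
\end{equation}
By induction on $j$, every $\delta_j$ is non--negative. This proves (\ref{dom}).

Suppose now that $\bE\rho(M,p)=\bE B_{n,d,\ell}(p)$. At $t=-\ln(1-p)$, this means that $\sum_j\delta_j(t)=0$, so every $\delta_j(t)$ vanishes. The integrands in (\ref{duhamel}) are continuous and non--negative, and therefore $\gamma_j(t)=0$ for all $j<d$.

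Every subspace that is spanned by columns equals $W_t$ with positive probability. For $j\le\ell$, the equality $\gamma_j(t)=0$ thus forces every such subspace of dimension $j$ to contain exactly $j$ columns. A minimal dependent set of $j+1\le\ell+1$ columns would violate this, so requirement 1 holds.

If $\ell=d-1$, requirement 2 is automatic. If $\ell\le d-2$, note that every subspace $V$ spanned by $\ell$ columns occurs as $W_\tau$, with $\tau<t$, with positive probability. Since $\gamma_{\ell+1}(t)=0$, equality must hold in (\ref{cond}) for $j=\ell+1$ and for each such $V$. By the last assertion of Lemma 2, the numbers $m_a$ are then all equal, which is requirement 2. The converse part is proved.

\vspace{0.3cm}

We close this section with the case $u=1$ mentioned in Section 2, namely, the simplex code with one column removed. Let $M$ be any $d\times(N-1)$ matrix with $d\ge2$, and let $m_a$ be the number of its columns that span the point $a$. Then $\Pr\{\rho(M,p)\ge r\}=F_r(tm)$ with $t=-\ln(1-p)$. Some point $b$ has $m_b=0$, and the stabilizer of $b$ in $GL_d(\F)$ is transitive on the other points. Averaging $m$ over this stabilizer gives a vector that vanishes at $b$ and is at most $1$ elsewhere. By Lemma 1 and the monotonicity of $F_r$, the rank is therefore stochastically largest when each point other than $b$ appears exactly once.

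\section{Proof of the Direct Part of Theorem 1}

Suppose first that $M$ is $\ell$--balanced, and let $W$ be a $j$--dimensional subspace spanned by columns. If $j\le\ell$, then requirement 1 shows that $W$ contains exactly $j$ columns, so $\nu(W)=c_j$. If $j>\ell$, choose $\ell$ columns in $W$ and let $V$ be their span. The other $n-\ell$ columns are divided equally among the points of $\F^d/V$. The fraction of these points that lie outside $W/V$ is $(q^d-q^j)/(q^d-q^\ell)$, so again $\nu(W)=c_j$. Thus every $\gamma_j$ vanishes identically, and (\ref{duhamel}) gives equality in (\ref{dom}).

For the second assertion, we use random coding. Let $d\le n/2$ and $\ell=[d-\lceil\log n\rceil]_+$, and put $h=d-\ell$, so that $1\le h\le\log n+1$. Draw the columns of $M$ independently and uniformly from the nonzero vectors of $\F^d$. Such a vector falls outside a given $j$--dimensional subspace with probability
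$$\pi_j=\frac{q^d-q^j}{q^d-1}.$$
For $j<d$, let $a_j=c_j/\pi_j$. By (\ref{rates}),
\begin{equation}
\label{aj}
a_j=\frac{n-j}{\pi_j}\quad(j\le\ell),\qquad a_j=\frac{n-\ell}{\pi_\ell}\quad(\ell\le j<d).
\end{equation}
In particular, $a_j\ge n-j$.

We run the clocks of Section 4, and reveal each column when its clock first rings. Let $K_s$ be the number of columns revealed by time $s$. With respect to the randomness of both the matrix and the clocks, $(K_s,R_s)$ is a Markov chain. The count $K_s$ increases at rate $n-K_s$, and at each such jump the rank increases with probability $\pi_{R_s}$. Since $K_s\ge R_s$ and $a_j\ge n-j$, the rate deficit
$$D_s=c_{R_s}-(n-K_s)\pi_{R_s}$$
is non--negative. It is zero when $R_s=d$.

Let $\phi_j(s)$ be the expected state of the birth process at time $s$ when it starts from $j$. Then $\phi_j(0)=j$, $\phi_d\equiv d$, and $\phi_j'=c_j(\phi_{j+1}-\phi_j)$ for $j<d$. The rates $c_j$ are non--increasing in $j$. Two copies of the process, started at $j$ and $j+1$, can therefore be coupled so that, until they meet, the upper one jumps only when the lower one does. Hence
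\begin{equation}
\label{lip}
0\le\phi_{j+1}(s)-\phi_j(s)\le1 .
\end{equation}

Let $t=-\ln(1-p)$, let $\sigma$ be the time at which $K_s$ reaches $n_0=\lceil3n/4\rceil$, and let $\zeta=\min\{t,\sigma\}$. Dynkin's formula for the process $\phi_{R_s}(t-s)$, followed by (\ref{lip}), gives
\begin{eqnarray*}
\phi_0(t)-\bE\phi_{R_\zeta}(t-\zeta)
&=&\bE\int_0^\zeta D_s\,[\phi_{R_s+1}(t-s)-\phi_{R_s}(t-s)]\,\mathrm{d}s\\
&\le&\bE\int_0^\sigma D_s\,\mathrm{d}s,
\end{eqnarray*}
where the integrand is understood to be zero when $R_s=d$. The variable $\phi_{R_\zeta}(t-\zeta)$ equals $R_t$ if $\sigma>t$. If $\sigma\le t$, it is at most $d$, which in turn is at most $R_t+d-R_\sigma$. Therefore,
\begin{equation}
\label{gap}
\bE B_{n,d,\ell}(p)-\bE R_t\le\bE\{d-R_\sigma\}+\bE\int_0^\sigma D_s\,\mathrm{d}s .
\end{equation}

Consider the first term on the right--hand side. The number of nonzero linear functionals that vanish on the first $n_0$ revealed columns is $q^{d-R_\sigma}-1\ge d-R_\sigma$. A given nonzero functional vanishes on a random nonzero vector with probability at most $1/q$. Thus,
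\begin{equation}
\label{first}
\bE\{d-R_\sigma\}\le q^{d-n_0}\le q^{-n/4}.
\end{equation}

For the second term, extend the revealed columns to an infinite sequence of independent uniform nonzero vectors. Let $r_i$ be the rank of the first $i$ of them. For $j<d$, let $I_j$ be the index $i$ for which $r_i=j$ and $r_{i+1}=j+1$, so that $\Pr\{I_j=i\}=\pi_j\Pr\{r_i=j\}$. The time spent with $K_s=i$ is independent of the columns, and its mean is $1/(n-i)$, which is at most $4/n$ for $i<n_0$. Consequently,
\begin{eqnarray}
\label{second}
\bE\int_0^\sigma D_s\,\mathrm{d}s
&=&\sum_{i<n_0}\sum_{j<d}\Pr\{r_i=j\}\cdot\frac{\pi_j(a_j-n+i)}{n-i}\nonumber\\
&\le&\frac{4}{n}\sum_{j<d}\big([a_j-(n-j)]+[\bE I_j-j]\big).
\end{eqnarray}
In the last step, we extended the sum to all $i$, which is allowed because its terms are non--negative.

Both brackets in (\ref{second}) are controlled by the estimate
$$\frac{1}{\pi_j}-1=\frac{q^j-1}{q^d-q^j}\le2q^{j-d},\qquad j<d.$$
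Since $I_j+1$ is a sum of geometric variables with parameters $\pi_0,\ldots,\pi_j$,
$$\sum_{j<d}[\bE I_j-j]=\sum_{j<d}\sum_{i\le j}\left(\frac{1}{\pi_i}-1\right)\le\sum_{j<d}4q^{j-d}\le4.$$
Also, $n(1/\pi_j-1)\le2q^{j-\ell}$ for all $j\le\ell$. Indeed, if $\ell=0$, this holds because $\pi_0=1$, and if $\ell>0$, it holds because $nq^{\ell-d}\le1$. By (\ref{aj}), the difference $a_j-(n-j)$ is then at most $2q^{j-\ell}$ for $j\le\ell$, and at most $j-\ell+2$ for $\ell<j<d$. The sum in (\ref{second}) is therefore at most
$$4+4+\frac{h(h-1)}{2}+2(h-1)\le\frac{(h+3)^2}{2}.$$
Substituting this and (\ref{first}) into (\ref{gap}), we obtain
$$\bE B_{n,d,\ell}(p)-\bE R_t\le\frac{2(h+3)^2}{n}+q^{-n/4}\le\eta_n .$$

Finally, $\bE R_t$ is the ensemble average of $\bE\rho(M,p)$, so some matrix in the ensemble satisfies the required inequality. If its rank is smaller than $d$, we replace it by a $d\times n$ matrix of rank $d$ whose row space contains the original one. This does not decrease the rank of any column submatrix, and the direct part follows.

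\end{document}
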